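# A short proof of the composition law for homogeneous varieties

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Quantum cohomology originated in Witten's topological sigma model and was put on a mathematical footing by Ruan and Tian [RT]. Its associativity comes from a composition law, which expresses a count of maps from one projective line through counts of maps from two lines that meet. Li and Tian [LT] proved this law for homogeneous varieties over any algebraically closed field. This note gives a short proof of their theorem that needs no complete moduli space of curves or maps.

Let $K$ be an algebraically closed field of any characteristic and let $\Sigma=\mathbf P^1$. Let $X$ be a smooth projective variety of dimension $d$ on which a connected linear algebraic group $G$ acts transitively. We assume that

$$f^*T_X\ \text{is generated by global sections for every } f:\Sigma\to X. \tag{0.1}$$

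This holds for $X=G/P$ with $P$ a reduced closed subgroup, since $T_X$ is then globally generated. It is also the weaker hypothesis that [LT] allows in positive characteristic. For $B\in A_1X/\!\sim_{\rm alg}$, let $\operatorname{Mor}(\Sigma,B)$ be the scheme of maps $f:\Sigma\to X$ with $f_*[\Sigma]=B$, and put $\rho(B)=c_1(X)\cdot B+d$.

**Definition-Theorem 0.1.** *For each $B$ and all $n,m\ge0$ there is a unique multilinear function*

$$\Phi_B(\,\cdot\mid\cdot\,):(A^*X)^n\times(A^*X)^m\longrightarrow\mathbf Z$$

*with the following property. Let $\alpha_i=[Y_i]$ and $\beta_j=[Z_j]$ be classes of subvarieties. If their codimensions do not add up to $\rho(B)+m$, then $\Phi_B(\alpha_1,\dots,\alpha_n\mid\beta_1,\dots,\beta_m)=0$. If they do, then for any distinct $z_1,\dots,z_n\in\Sigma$ and general $(\sigma,\epsilon)\in G^n\times G^m$, the scheme*

$$\Lambda=\{(f,w_1,\dots,w_m)\in\operatorname{Mor}(\Sigma,B)\times\Sigma^m\mid f(z_i)\in\sigma_iY_i,\ f(w_j)\in\epsilon_jZ_j\}$$

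*is finite of length $\Phi_B(\alpha_1,\dots,\alpha_n\mid\beta_1,\dots,\beta_m)$, and is reduced if $\operatorname{char}K=0$. The same holds for all $(z,\sigma,\epsilon)$ in a dense open subset of $\Sigma^n\times G^{n+m}$.*

**Theorem 0.2.** *Let $[\Delta]=\sum_l\zeta_l\times\tilde\zeta_l$ be a Künneth decomposition of the diagonal of $X\times X$, and let $0\le n_1\le n$. Then*

$$\Phi_B(\alpha_1,\dots,\alpha_n\mid\beta_1,\dots,\beta_m)=\sum_{\substack{B_1+B_2=B\\ J\subseteq\{1,\dots,m\}}}\sum_l\Phi_{B_1}(\zeta_l,\alpha_1,\dots,\alpha_{n_1}\mid\beta_J)\,\Phi_{B_2}(\tilde\zeta_l,\alpha_{n_1+1},\dots,\alpha_n\mid\beta_{J^c}),$$

*where $\beta_J=(\beta_j)_{j\in J}$.*

A Künneth decomposition always exists [FMSS]. Since $\Phi_B$ is symmetric in the $\beta_j$, the sum over subsets $J$ of size $k$ equals the sum over permutations with weight $1/(k!(m-k)!)$ used in [LT]. The two statements therefore contain Definition-Theorem 0.1 and Theorem 0.2 of [LT], where the $z_i$ are general and $2\le n_1\le n-2$. We do not treat the separate comparison with the symplectic invariants.

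Here is the idea of the proof. Evaluation at the $z_i$ and $w_j$ pushes the open space $\operatorname{Mor}(\Sigma,B)\times\Sigma^m$ forward to a cycle on $X^{n+m}$, and the invariants are the intersection numbers of this cycle. We must show that its class stays constant when $\Sigma$ breaks into two lines. Compactify the family of mapping spaces in any way at all. The class can change only through a divisor at infinity that evaluation does not contract. We approach the generic point of a divisor at infinity along a single arc, and find that its image in $X^{n+m}$ has too small a transcendence degree. So every such divisor is contracted.

The standard proof today is that of Fulton and Pandharipande [FP], over $\mathbf C$, following Kontsevich and Manin [KM]. It rests on the construction of the projective moduli space of stable maps, its local structure, and the description of its boundary divisors. In positive characteristic the corresponding stack need not be Deligne–Mumford, and Poma [Po] obtains associativity from virtual classes on Artin stacks. The proof in [LT] uses closures in Hilbert schemes, general position arguments for reducible curves, and an explicit isomorphism of incidence schemes. In the proof below the boundary is never parametrized, stratified or studied locally, and the subvarieties $Y_i,Z_j$ play no part in the degeneration.

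Several ingredients are borrowed. The degeneration of $\Sigma$ and the treatment of the diagonal in Proposition 3.1 come from [LT], and Lemma 2.3 is a form of the dimension estimate [LT, Lemma 2.8]; all are proved here. Regarding an uncompactified evaluation map as a cycle is the pseudocycle method of symplectic geometry [RT, MS]. Taking limits on a blown-up ruled surface is Mori's technique [Mo]. Caporaso and Harris [CH] and Ran [Ra] used one-parameter families to obtain recursions without stable maps, chiefly for curves on surfaces, from a description of the degenerations in codimension one. The simplification offered here is the proof of Proposition 2.1.

We define the invariants in §1, prove that they are constant in families in §2, and deduce the composition law in §3.

## 1. Definition of the invariants

Besides elementary intersection theory [Fu], we use three standard results.

**(A) Schemes of morphisms** [Ko, I.1.10 and II.1.7]. Let $\mathcal C\to T$ be a flat projective family of reduced curves over a variety. The morphisms from its fibers to $X$ are represented by a $T$-scheme, whose part of bounded degree is quasi-projective. If $H^1(f^*T_X)=0$, this scheme is smooth over $T$ at $f$, of relative dimension $h^0(f^*T_X)$. The scheme of maps $\Sigma\to X$ with a prescribed value at $p$ has tangent space $H^0(f^*T_X(-p))$ at $f$.

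**(B) General translates** [Kl, Theorem 2]. Let $M\to X^N$ be a morphism of varieties and $W\subseteq X^N$ a locally closed subvariety. For general $h\in G^N$, the inverse image of $hW$ is empty or has dimension $\dim M-\operatorname{codim}W$. It is smooth if $M$ and $W$ are smooth and $\operatorname{char}K=0$.

**(C) Surfaces** [Sh, IV.3.3], [Ha, III.11.4 and V.5.1]. A rational map from a smooth surface to a projective variety becomes a morphism after finitely many blow-ups at points of indeterminacy. A projective birational morphism onto a normal surface has connected fibers, and is an isomorphism over the complement of a finite set.

Let $M$ be a reduced quasi-projective scheme of pure dimension $r$, with a morphism $e:M\to X^N$. Choose a reduced projective scheme $\overline M$ containing $M$ as a dense open subset, such that $e$ extends to $\bar e:\overline M\to X^N$. The closure of the graph of $e$ in $\mathbf P^q\times X^N$, for any embedding $M\subseteq\mathbf P^q$, will do. Put

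$$\langle M\rangle=\bar e_*[\overline M]\in A_r(X^N).$$

The push-forward of a variety is computed at its generic point, so $\langle M\rangle$ does not depend on $\overline M$. It is additive over the irreducible components of $M$, and $\langle M_1\times M_2\rangle=\langle M_1\rangle\times\langle M_2\rangle$. We write $\int$ for the degree of the zero-dimensional part of a class.

**Lemma 1.1.** *Suppose $M$ is smooth, and let $W\subseteq X^N$ be a closed subvariety of codimension $r$. For general $h\in G^N$, the scheme $e^{-1}(hW)$ is finite of length $\int\langle M\rangle\cdot[W]$. It is reduced if $\operatorname{char}K=0$.*

*Proof.* We may assume that $M$ is irreducible. By (B), for general $h$ the scheme $\bar e^{-1}(hW)$ is finite, avoids $\overline M\setminus M$, maps into the smooth locus of $hW$, and is reduced in characteristic zero. It is the inverse image of the diagonal under

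$$\overline M\times hW\longrightarrow X^N\times X^N,$$

and the source is smooth along it. Its local lengths are therefore the intersection multiplicities [Fu, Proposition 7.1]. By the projection formula they add up to $\int\bar e_*[\overline M]\cdot[hW]$. Finally, $hW$ is algebraically equivalent to $W$ because $G$ is connected. ∎

By a *conic* we mean a curve $C$ that is either $\Sigma$ or the union of two copies $\Sigma_1,\Sigma_2$ of $\Sigma$ meeting in one node $\nu$. For $f:C\to X$ put $c(f)=\deg f^*T_X$. Then

$$H^1(C,f^*T_X)=0,\qquad h^0(C,f^*T_X)=c(f)+d. \tag{1.1}$$

For $C=\Sigma$ this follows from (0.1). For nodal $C$ it follows from (0.1) and the exact sequence

$$0\to f^*T_X|_{\Sigma_2}(-\nu)\to f^*T_X\to f^*T_X|_{\Sigma_1}\to0 .$$

The class $f_*[C]$ modulo algebraic equivalence is locally constant in families. Hence, by (A), the maps of class $B$ form a smooth quasi-projective scheme $\operatorname{Mor}(C,B)$ of pure dimension $\rho(B)$.

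Put $N=n+m$ and $r=\rho(B)+m$. Given distinct smooth points $z=(z_1,\dots,z_n)$ of $C$, let $M_B(C,z)=\operatorname{Mor}(C,B)\times C^m$, equipped with the evaluation map

$$e(f,w)=\bigl(f(z_1),\dots,f(z_n),f(w_1),\dots,f(w_m)\bigr)\in X^N .$$

This scheme is reduced of pure dimension $r$. We define

$$\Phi_B(\alpha_1,\dots,\alpha_n\mid\beta_1,\dots,\beta_m)=\int\langle M_B(\Sigma,z)\rangle\cdot(\alpha_1\times\dots\times\alpha_n\times\beta_1\times\dots\times\beta_m). \tag{1.2}$$

The next section shows that the choice of $z$ is immaterial.

## 2. Rational curves in families

Let $T\subseteq\mathbf A^1$ be a nonempty open set. Let $\mathcal C\to T$ be a flat projective family of conics that is isomorphic to $\Sigma\times T^\circ$ over some dense open $T^\circ\subseteq T$. Let $z_1,\dots,z_n$ be disjoint sections that avoid the nodes.

**Proposition 2.1.** *The class $\langle M_B(\mathcal C_t,z(t))\rangle\in A_r(X^N)$ is independent of $t\in T(K)$.*

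**Corollary 2.2.** *The function (1.2) is independent of $z$, and Definition-Theorem 0.1 holds.*

*Proof.* Given tuples $z$ and $z'$, choose a coordinate on $\Sigma$ in which all their entries are finite. Apply the proposition to $\Sigma\times T$ with the sections $(1-t)z_i+tz_i'$, where $T\ni0,1$ is the open set on which they are distinct. This proves independence of $z$.

The vanishing statement holds for dimension reasons. The statements about $\Lambda$ are Lemma 1.1 for $W=\prod Y_i\times\prod Z_j$, and they determine $\Phi_B$ by multilinearity. The set of $(z,\sigma,\epsilon)$ for which they hold is constructible. We have just shown it to be dense, so it contains a dense open set. ∎

To prove the proposition we count parameters by transcendence degree. Let $L\supseteq K$ be an algebraically closed field. Condition (0.1) holds over $L$ too, since it is open on the scheme of morphisms and holds at every closed point. If $a,b$ are finite lists of $L$-points of $K$-schemes locally of finite type, let $K(a)\subseteq L$ be the field generated by the coordinates of $a$, and put

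$$\delta(a)=\operatorname{trdeg}_KK(a),\qquad\delta(a\mid b)=\operatorname{trdeg}_{K(b)}K(a,b).$$

Thus $\delta(a,a'\mid b)=\delta(a\mid b)+\delta(a'\mid a,b)$, and $\delta(a\mid b)$ can only decrease when $K(b)$ grows.

For $f:\Sigma_L\to X_L$ and $p\in\Sigma(K)$, condition (0.1) gives $h^0(f^*T_X(-p))=c(f)$. The dimension of a scheme is bounded by that of its tangent spaces, so (A) gives

$$\delta(f\mid f(p))\le c(f),\qquad\delta(f)\le c(f)+d. \tag{2.1}$$

For a reduced curve $E\subseteq X_L$ put $c(E)=c_1(X)\cdot[E]$.

**Lemma 2.3.** *Let $E\subseteq X_L$ be a connected union of finitely many rational curves, and let $x_0,\dots,x_k\in E(L)$, where $k\ge0$. Then*

$$\delta(x_1,\dots,x_k\mid x_0)\le c(E)+k-2 .$$

*Proof.* Suppose first that $E$ is irreducible. Choose a normalization $g:\Sigma_L\to E$ with $g(\infty)=x_0$. Over the algebraic closure of $K(x_0)$ in $L$, form the scheme of maps $\Sigma\to X$ sending $\infty$ to $x_0$, and let $H$ be the connected component containing $g$. As above, $\dim H\le c(E)$. The two-dimensional connected group $\operatorname{Aut}(\Sigma,\infty)$ acts on $H\times\Sigma^k$ by reparametrization. Its stabilizers are finite, because the maps in $H$ are nonconstant. Evaluation $H\times\Sigma^k\to X^k$ is constant on orbits, so the closure of its image has dimension at most $c(E)+k-2$. This closure contains $(x_1,\dots,x_k)$, which proves the bound.

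If $E$ is reducible, we use induction on the number of components. Divide the components into two nonempty sets with connected unions $E'$ and $E''$, where $x_0\in E'$, and choose $y\in E'\cap E''$. Divide $x_1,\dots,x_k$ into a list $x'$ of $k'$ points of $E'$ and a list $x''$ of $k''$ points of $E''$. Then

$$\delta(x',x''\mid x_0)\le\delta(x',y\mid x_0)+\delta(x''\mid y)\le\bigl(c(E')+k'-1\bigr)+\bigl(c(E'')+k''-2\bigr),$$

and the right side is $c(E)+k-3$. ∎

*Proof of Proposition 2.1.* Let $\operatorname{Mor}(\mathcal C/T,B)$ be the scheme of maps of class $B$ from the fibers of $\mathcal C$ to $X$. It is smooth over $T$ by (A) and (1.1). Hence

$$\mathcal M=\operatorname{Mor}(\mathcal C/T,B)\times_T\underbrace{\mathcal C\times_T\dots\times_T\mathcal C}_{m}$$

is quasi-projective and flat over $T$, with reduced fibers $\mathcal M_t=M_B(\mathcal C_t,z(t))$. In particular it is reduced, and each of its components dominates $T$.

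Choose any reduced projective $\overline{\mathcal M}$ containing $\mathcal M$ as a dense open subset, on which the maps to $\mathbf P^1\supseteq T$ and to $X^N$ extend. The fibers $[\overline{\mathcal M}_t]$ are rationally equivalent $r$-cycles. For $t\in T(K)$, the cycle $[\overline{\mathcal M}_t]$ consists of the closure of $\mathcal M_t$, with multiplicity one, and of multiples of $r$-dimensional varieties $D$ disjoint from $\mathcal M$. It suffices to show that $\bar e_*[D]=0$ for each such $D$.

Fix $t$ and $D$, and put $C=\mathcal C_t$. Let $L$ be an algebraic closure of $K(D)$, let $\xi\in D(L)$ be the generic point, and let $x=(x_1,\dots,x_N)=\bar e(\xi)$. Since $\dim\bar e(D)=\delta(x)$, we must prove

$$\delta(x)<r. \tag{2.2}$$

We write the argument for $C=\Sigma_1\cup\Sigma_2$. If $C$ is smooth, put $\Sigma_1=C$ and omit everything involving $\Sigma_2$, $f_2$ or $\nu$.

*Step 1. The limit along an arc.* We work over $L$. The part of $\mathcal M_L$ over $T^\circ$ is dense and open in $\overline{\mathcal M}_L$. So there are a smooth connected curve $U$, a point $o\in U$, and a morphism $\gamma:U\to\overline{\mathcal M}_L$ that sends $o$ to $\xi$ and $U^*=U\setminus\{o\}$ into this open set. Let $\mathcal C_U\to U$ be the pull-back of $\mathcal C$. Its fiber over $o$ is $C_L$, and over $U^*$ it is $\Sigma\times U^*$. It is a normal surface, being Cohen–Macaulay with at most one singular point.

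The restriction of $\gamma$ to $U^*$ gives a morphism $\Sigma\times U^*\to X$ and $N$ sections $z_1,\dots,z_n,w_1,\dots,w_m$ over $U^*$. By (C), successive blow-ups of $\Sigma\times U$ at points over $o$ produce a smooth surface $S$ with morphisms

$$\pi:S\to\mathcal C_U,\qquad F:S\to X$$

extending the given ones over $U^*$. Every component of the fiber $S_o$ is a smooth rational curve. The $N$ sections extend to sections of $S\to U$; let $s_1,\dots,s_N\in S_o$ be their values at $o$. By continuity, $F(s_i)=x_i$ for all $i$, and $\pi(s_i)=z_i(t)$ for $i\le n$.

For $p\in C(L)$ put $E_p=F(\pi^{-1}(p))$. By (C), this is either a point or a connected union of rational curves. Let $Q$ be the finite set of those $p$ for which it is not a point. The strict transform of $\Sigma_a$ maps isomorphically onto $\Sigma_a$, so restricting $F$ to it defines $f_a:\Sigma_{a,L}\to X_L$, with $f_a(p)\in E_p$ for all $p\in\Sigma_a$. The bundle $F^*T_X$ has degree $c_1(X)\cdot B$ on the divisor $S_o$, and nonnegative degree on each of its components by (0.1). Therefore

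$$c(f_1)+c(f_2)+\sum_{p\in Q}c(E_p)\le c_1(X)\cdot B. \tag{2.3}$$

We claim that $Q\ne\emptyset$. Otherwise the image of $(\pi,F)$ in $\mathcal C_U\times X$ is finite and birational over the normal surface $\mathcal C_U$, so it is the graph of a morphism $\mathcal C_U\to X$. This morphism and the extended sections $w_j$ define a map $U\to\mathcal M_L$. It agrees with $\gamma$ on $U^*$, hence also at $o$. This is impossible, since $\xi\notin\mathcal M_L$.

*Step 2. The count.* For $p\in C(L)$, let $y_p$ be the list of those $x_i$ with $\pi(s_i)=p$; when $p=\nu$, append $f_2(\nu)$ to it. Let $|y_p|$ be the length of this list, and let $m_p$ be the number of indices $i>n$ with $\pi(s_i)=p$. Then $\sum_pm_p=m$, and

$$\delta(p)+|y_p|\le m_p+1. \tag{2.4}$$

Indeed, if $p$ is $\nu$ or one of the $z_i(t)$, then $\delta(p)=0$ and $|y_p|=m_p+1$. For any other $p$ we have $\delta(p)\le1$ and $|y_p|=m_p$.

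Write $f^p=f_1$ if $p\in\Sigma_1$, and $f^p=f_2$ otherwise. The entries of $y_p$ and the point $f^p(p)$ all lie in $E_p$, and

$$\delta(y_p\mid f^p)\le\delta(p)+\delta\bigl(y_p\mid f^p(p)\bigr).$$

If $p\in Q$, Lemma 2.3 and (2.4) now give

$$\delta(y_p\mid f^p)\le m_p+c(E_p)-1. \tag{2.5}$$

If $p\notin Q$, then

$$\delta(y_p\mid f^p)\le m_p. \tag{2.6}$$

This is trivial when $y_p$ is empty. Otherwise every entry of $y_p$ equals $f^p(p)$, and $\delta(p)\le m_p$ by (2.4).

Adjoin to $K$, in this order, $f_1$, then $y_\nu$, then $f_2$, then the remaining lists $y_p$. Since $y_\nu$ contains $f_2(\nu)$, the estimates (2.1), (2.5), (2.6) and (2.3) give

$$\begin{aligned}
\delta(x)&\le\delta(f_1)+\delta\bigl(f_2\mid f_2(\nu)\bigr)+\sum_p\delta(y_p\mid f^p)\\
&\le d+c(f_1)+c(f_2)+m+\sum_{p\in Q}\bigl(c(E_p)-1\bigr)\\
&\le r-\#Q .
\end{aligned}$$

As $Q$ is nonempty, this proves (2.2). ∎

## 3. The composition law

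It remains to compute the class attached to a nodal conic. For $a=1,2$, let $M_a$ be a smooth quasi-projective scheme of pure dimension, with an action of $G$ and an equivariant morphism $(u_a,e_a):M_a\to X\times X^{N_a}$. Let $M=M_1\times_XM_2$ be the fiber product of $u_1$ and $u_2$, mapped to $X^{N_1}\times X^{N_2}$ by $(e_1,e_2)$.

**Proposition 3.1.** *Suppose $M$ is smooth of pure dimension $\dim M_1+\dim M_2-d$. Then for all $\theta_a\in A^*(X^{N_a})$,*

$$\int\langle M\rangle\cdot(\theta_1\times\theta_2)=\sum_l\Bigl(\int\langle M_1\rangle\cdot(\zeta_l\times\theta_1)\Bigr)\Bigl(\int\langle M_2\rangle\cdot(\tilde\zeta_l\times\theta_2)\Bigr).$$

*Proof.* After reordering factors, the right side is $\int\langle M_1\times M_2\rangle\cdot([\Delta]\times\theta_1\times\theta_2)$. By linearity we may take $\theta_a=[W_a]$ for subvarieties $W_a$. We may also assume that their codimensions add up to $\dim M$, since both sides vanish otherwise. By Lemma 1.1, the right side is then the length of the subscheme of $M_1\times M_2$ defined by

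$$g_1^{-1}u_1=g_2^{-1}u_2,\qquad e_1\in h_1W_1,\qquad e_2\in h_2W_2,$$

for general $(g_1,g_2,h_1,h_2)\in G^2\times G^{N_1}\times G^{N_2}$. The automorphism $(g_1^{-1},g_2^{-1})$ of $M_1\times M_2$ carries this subscheme onto the one defined by

$$u_1=u_2,\qquad e_1\in g_1^{-1}h_1W_1,\qquad e_2\in g_2^{-1}h_2W_2 .$$

The element $(g_1^{-1}h_1,g_2^{-1}h_2)$ is general in $G^{N_1+N_2}$. By Lemma 1.1 applied to $M$, the length is therefore the left side. ∎

*Proof of Theorem 0.2.* Let $\mathcal C\to\mathbf A^1$ be the blow-up of $\Sigma\times\mathbf A^1$ at $(0,0)$. Its fiber over $0$ is a nodal conic $C=\Sigma_1\cup\Sigma_2$, where $\Sigma_2$ is the exceptional curve. Choose distinct $\lambda_1,\dots,\lambda_n\in K^\times$. Let $z_i$ be the strict transform of the section $t\mapsto\lambda_i$ if $i\le n_1$, and of $t\mapsto\lambda_it$ if $i>n_1$. The $z_i(0)$ are distinct smooth points of $C$, the first $n_1$ on $\Sigma_1$ and the others on $\Sigma_2$. Proposition 2.1 applies over a neighborhood of $0$, and gives

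$$\Phi_B(\alpha_1,\dots,\alpha_n\mid\beta_1,\dots,\beta_m)=\int\langle M_B(C,z(0))\rangle\cdot(\alpha_1\times\dots\times\alpha_n\times\beta_1\times\dots\times\beta_m). \tag{3.1}$$

Over any base scheme, a morphism from $C$ is the same as a pair of morphisms from $\Sigma_1$ and $\Sigma_2$ that agree at $\nu$. Thus, as schemes,

$$\operatorname{Mor}(C,B)=\coprod_{B_1+B_2=B}\operatorname{Mor}(\Sigma_1,B_1)\times_X\operatorname{Mor}(\Sigma_2,B_2).$$

The left side is quasi-projective and smooth of pure dimension $\rho(B)$. So finitely many terms on the right are nonempty, and each is smooth of that dimension. The components of $C^m$ are the products $\Sigma_1^J\times\Sigma_2^{J^c}$ for $J\subseteq\{1,\dots,m\}$. Hence $M_B(C,z(0))$ is the union, over all $(B_1,B_2,J)$, of the schemes $M_1\times_XM_2$, where

$$M_1=\operatorname{Mor}(\Sigma_1,B_1)\times\Sigma_1^J,\qquad M_2=\operatorname{Mor}(\Sigma_2,B_2)\times\Sigma_2^{J^c},$$

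and $u_a$ is evaluation at $\nu$. These schemes are smooth of dimension $r=\dim M_1+\dim M_2-d$, and no two share a component. With the factors of $X^N$ kept in their original order, we obtain

$$\langle M_B(C,z(0))\rangle=\sum_{B_1+B_2=B}\ \sum_J\ \langle M_1\times_XM_2\rangle .$$

Substitute this into (3.1) and apply Proposition 3.1 to each term, with $G$ acting on maps by composition. By (1.2) and Corollary 2.2, the two resulting factors are

$$\Phi_{B_1}(\zeta_l,\alpha_1,\dots,\alpha_{n_1}\mid\beta_J)\quad\text{and}\quad\Phi_{B_2}(\tilde\zeta_l,\alpha_{n_1+1},\dots,\alpha_n\mid\beta_{J^c}).$$

Summing over $B_1$, $B_2$, $J$ and $l$ gives the theorem. ∎
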